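\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title{The Sharp Noise Threshold for Keller--Segel Systems\\ with Critical Superlinear Noise}
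\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local It\^o noise $\sigma_0u^{3/2}\,\mathrm dW_t$ has the same
scaling as diffusion and aggregation in the parabolic--elliptic
Keller--Segel system. Chen and Zhang proved that it prevents blow-up
in every dimension when $\sigma_0^2\ge2\chi$, and in two dimensions
for every $\sigma_0>0$. We show that the constant $2\chi$ is optimal
in every dimension $d\ge3$. On a ball, for all $\sigma_0^2$ in an
explicit interval with right endpoint $2\chi$, there are smooth data
of arbitrarily small mass that blow up with probability arbitrarily
close to one. For the J\"ager--Luckhaus signal equation in every
dimension $d\ge3$, and for the signal equation with degradation in
dimension four, we obtain a complete classification: all solutions
are almost surely global if and only if $\sigma_0^2\ge2\chi$.
The proof compares $u^{-1/2}$ with a Bessel flow and follows its
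exceptionally fast trajectories through a branching argument across
scales.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the Keller--Segel model \cite{KS}, cells diffuse and drift up the
gradient of a chemical that they produce. In dimensions $d\ge2$ the
drift can concentrate the density in finite time \cite{JL,Nagai}, and
for $d\ge3$ this happens with arbitrarily small mass. We determine
how much noise of scaling-critical growth is needed to rule out this
collapse.

More precisely, on a bounded domain $\D\subset\R^d$ we study
\begin{equation}\label{eq:model}
\begin{cases}
\mathrm du=[\Delta u-\chi\diver(u\nabla v)]\dd t+\sigma_0u^{3/2}\dd W_t
 &\text{in }\D,\\
-\Delta v=u-f&\text{in }\D,\\
\partial_{\mathbf n}u=\partial_{\mathbf n}v=0&\text{on }\partial\D.
\end{cases}
\end{equation}
Here $\chi,\sigma_0>0$, $W$ is a real Brownian motion, and $f$ is
one of the two standard choices
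\[
\text{(N)}\quad f=v,\qquad\qquad
\text{(JL)}\quad f=\frac1{|\D|}\int_\D u,
\]
used by Nagai \cite{Nagai} and by J\"ager and Luckhaus \cite{JL},
respectively. Among the noises $\sigma_0u^r\dd W_t$, only $r=3/2$
respects the scaling $u\mapsto\lambda^2u(\lambda^2t,\lambda\,\cdot)$.

Chen and Zhang \cite{CZ} proved, in case (N), that for $r>3/2$ every
solution is global. At $r=3/2$ they obtained global existence in all
dimensions when $\sigma_0^2\ge2\chi$. This is the nonexplosion
condition for the scalar equation
\begin{equation}\label{eq:scalar}
\mathrm dU=\chi U^2\dd t+\sigma_0U^{3/2}\dd W_t,
\end{equation}
which ignores diffusion altogether. In the plane, they showed that
diffusion removes the condition: every $\sigma_0>0$ suffices. One
might therefore expect diffusion to lower the threshold in higher
dimensions too. We prove that it does not. The critical value of
$\sigma_0^2$ jumps from $0$ in dimension two to exactly $2\chi$ in
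every dimension $d\ge3$.

Noises that prevent blow-up through a norm of the solution are
studied in \cite{WLH} and in the works discussed in \cite{CZ}.
In the opposite direction, Misiats, Stanzhytskyi, and Topaloglu
\cite{MST} and Mayorcas and Toma\v sevi\'c \cite{MT} used the second
moment to prove blow-up under linear or conservative noise. There the
mass is conserved or explicit. In \eqref{eq:model} the noise can
destroy mass while it concentrates, and the planar theorem of
\cite{CZ} shows that this can defeat the second-moment argument.
For heat equations with superlinear white noise, Mueller and Sowers
\cite{MS} and Mueller \cite{Mueller} proved blow-up by comparison
with a branching process across scales, an idea that we borrow.
Salins and Zhang \cite{SZ} treated such equations with a reaction
term by Khasminskii's method, which we use for weak noise in
dimension three.

The mechanism behind our result is as follows. Normalize
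$\sigma_0=2$ and write $k$ for the resulting sensitivity, so that
$\sigma_0^2<2\chi$ becomes $k>2$. If diffusion and $f$ are neglected,
the values of $y=u^{-1/2}$ along the drift form a Bessel flow,
\[
\mathrm dY=\frac cY\dd t-\mathrm dW_t,\qquad c=\frac{3-k}2,
\]
and volumes shrink by the factor $e^{-kI}$, where $I=\int Y^{-2}\dd t$.
The shell $\{\eps\le y\le2\eps\}$ then has volume of order
$\eps e^{-(k-c)I}$. Neglecting diffusion is justified only if this is
much larger than $\eps^d$. For a fixed starting point,
$I\approx\frac2{k-2}\log(1/\eps)$ when $Y$ reaches $\eps$, which is
far too large when $k$ is close to $2$. However, the flow also
contains exceptional trajectories that approach zero much faster.
The fastest ones give the volume $\eps^{\gamma_*}$, where
\begin{equation}\label{eq:gamma}
\gamma_*=1+\frac{k-c}{(1+b)^2}=1+\frac{3(1+2b^2)}{2(1+b)^2},
\qquad b=\sqrt{k/2-1}.
\end{equation}
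One always has $\gamma_*\ge2$, in agreement with global existence in
the plane, while $\gamma_*\to5/2<3$ as $k\downarrow2$.
For $c>0$ the Bessel flow is the boundary flow of the
Schramm--Loewner evolution. The rate $(1+b)^2$ corresponds to an
endpoint of the spectrum computed by Alberts, Binder, and Viklund
\cite{ABV}, and like them we use Girsanov's theorem. Our main task is
to show that the solution of \eqref{eq:model} follows these
trajectories, although it is uncontrolled in the dense core that they
enclose.

Section~\ref{sec:results} states the results, and
Section~\ref{sec:prelim} contains preliminary estimates.
Section~\ref{sec:bessel} finds the fast trajectories, and
Section~\ref{sec:comparison} compares the solution with them.
Section~\ref{sec:branching} carries out the branching argument.
Section~\ref{sec:weak} treats weak noise in dimension three, and
Section~\ref{sec:proof} completes the proofs.
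Appendix~\ref{app:holder} proves a H\"older estimate.

\section{Main results}\label{sec:results}
\subsection{Setting and solutions}
Throughout, $d\ge3$, $\D$ is the ball of radius $R$ centered at the
origin, and $\rho$ is the radial variable. The filtration
$(\mathcal F_t)$ satisfies the usual conditions. For nonnegative
$u_0\in C(\overline\D)$, \cite[Proposition~3.4]{CZ} gives a pathwise
unique maximal nonnegative mild solution with lifetime $\zeta$, and
$\|u(t)\|_\infty$ is unbounded as $t\uparrow\zeta$ on
$\{\zeta<\infty\}$. By \cite[Lemma~3.6]{CZ}, the mass
$M(t)=\int_\D u(t)$ is a nonnegative local martingale, so
\begin{equation}\label{eq:mass}
\Prob\Bigl(\sup_{t<\zeta}M(t)\ge\lambda\Bigr)\le M(0)/\lambda .
\end{equation}
By \cite[Theorem~2.3]{CZ}, $\zeta=\infty$ almost surely if
$\sigma_0^2\ge2\chi$. These results are stated for (N). Their proofs
use the signal only through the linear bound
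$\|\nabla v\|_\infty\le C\|u\|_\infty$ and the inequalities
$0\le f\le\|u\|_\infty$, so they also hold for (JL).

\begin{definition}
A function $u_0$ is \emph{regular} if it is radial and strictly
positive, belongs to $C^{5/2}(\overline\D)\cap C^\infty(\D)$, and
satisfies $\partial_{\mathbf n}u_0=0$.
\end{definition}

\subsection{Blow-up below the threshold}
\begin{theorem}[Blow-up for $\sigma_0^2<2\chi$]\label{thm:main}
Let $d\ge3$ and $0<\sigma_0^2<2\chi$. In case {\rm(N)}, assume also
that
\begin{equation}\label{eq:range}
\sigma_0^2\ge\frac\chi8\quad\text{if }d=3,\qquad\qquad
\sigma_0^2>\frac{2d}{d+2}\,\chi\quad\text{if }d\ge5.
\end{equation}
Then the following assertions hold for every $\kappa\in(0,1)$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There is a regular $u_0$ with $\|u_0\|_1\le\kappa$ and
$\Prob(\zeta\le\kappa)\ge1-\kappa$.
\item There is a regular $u_0$ with $\|u_0\|_\infty\le\kappa$ and
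$\Prob(\zeta\le\kappa)>0$.
\end{enumerate}
\end{theorem}

We say that $\sigma_0$ \emph{prevents blow-up} if $\zeta=\infty$
almost surely for every nonnegative $u_0\in C(\overline\D)$. The
theorem and the global result quoted above give the following.

\begin{corollary}[The sharp threshold]\label{cor:threshold}
For every $d\ge3$ and both signal equations,
\[
\sup\{\sigma_0^2:\ \sigma_0\text{ does not prevent blow-up}\}=2\chi .
\]
In case {\rm(JL)} for every $d\ge3$, and in case {\rm(N)} for $d=4$,
an intensity $\sigma_0>0$ prevents blow-up if and only if
$\sigma_0^2\ge2\chi$.
\end{corollary}

\begin{remark}
Condition \eqref{eq:range} excludes only intensities bounded away
from the threshold. We expect blow-up there as well, but we do not
prove it. The difficulty is that we have no radial monotonicity in
case (N). We do not treat the fully parabolic system.
\end{remark}

\section{Preliminary estimates}\label{sec:prelim}
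After multiplying $u$ and $v$ by $\sigma_0^2/4$, we may replace
$(\sigma_0,\chi)$ by $(2,k)$, where
\[
k=\frac{4\chi}{\sigma_0^2}>2,\qquad c=\frac{3-k}2<\frac12 .
\]
In case (N), condition \eqref{eq:range} says that $k\le32$ if $d=3$
and $k<2+4/d$ if $d\ge5$. From now on we assume the hypotheses of
Theorem~\ref{thm:main} and take $u_0$ regular. All constants may
depend on $d,k,R$.

\subsection{Reduction to additive noise}
\begin{lemma}\label{lem:y}
Almost surely, $u(t)$ is regular for all $t<\zeta$. With
$y=u^{-1/2}$, the function $y+W$ is a classical solution of the
Neumann problem for
\begin{equation}\label{eq:y}
\partial_t(y+W)=\Delta y-\frac{3|\nabla y|^2}y-k\nabla v\cdot\nabla y
+\frac cy+\frac k2fy ,
\end{equation}
and this equation may be differentiated in space in the interior.
In case {\rm(JL)}, if $u_0$ is radially nonincreasing, so is $u(t)$.
\end{lemma}
\begin{proof}
For a fixed H\"older continuous path $W$, \eqref{eq:y} is a
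semilinear problem for $y+W$. A contraction argument in
$C^1(\overline\D)$ gives a unique maximal solution with $y>0$. It is
adapted and radial, and Schauder theory gives the stated regularity.
The nonlinearity is at most quadratic in the gradient, so the
solution continues as long as $y$ and $1/y$ are bounded
\cite[Chapter~V]{LSU}. By the maximum principle, a bound on $1/y$
implies a bound on $y$ on finite time intervals. It\^o's formula
shows that $y^{-2}$ solves \eqref{eq:model}. By pathwise uniqueness
it equals $u$, with the same lifetime.

In case (JL), $f$ is constant in space. Hence $y_\rho$ solves a
homogeneous linear parabolic equation whose zeroth-order coefficient
is bounded above on compact time intervals. It vanishes at $\rho=0$
and $\rho=R$, so the maximum principle preserves $y_\rho\ge0$.
\end{proof}

\subsection{Estimates away from the origin}
Since $f\ge0$ and $\int_\D f=M$, Gauss's law gives
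\begin{equation}\label{eq:gradv}
|\nabla v|\le CM\rho^{1-d}.
\end{equation}
In case (N), integration of \eqref{eq:gradv} and the bound of the
Neumann Green function by a multiple of the Newtonian kernel give,
respectively,
\begin{equation}\label{eq:v}
v\le C_0M\rho^{-2}\quad\text{if }d\le4,\qquad\qquad
\|v\|_\infty\le CM^{2/d}\|u\|_\infty^{1-2/d}.
\end{equation}
We fix $C_0\ge1$, taking $C_0=1$ in the remaining cases.

\begin{lemma}\label{lem:holder}
Let $\tau=1\wedge\zeta\wedge\inf\{t:M(t)\ge1\}$. There are constants
$p\ge1$ and $C$ such that, whenever $0<h\le\min\{1,R/2\}$ and
$\|u_0\|_{C^1}\le h^{-4}$,
\[
\Prob\Bigl(\sup_{t<\tau}\|u(t)\|_{C^{1/4}(\{\rho\ge h\})}\ge h^{-p}\Bigr)
\le Ch .
\]
\end{lemma}
See Appendix~\ref{app:holder} for the proof.

\subsection{Rescaling}\label{sec:rescale}
Given a time $t_0$ and scales $h,L>0$, we replace $t$ by
$(t-t_0)/h^2$, the functions $u,f,y$ by $h^2u,h^2f,y/h$, and $W$ by
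$(W-W_{t_0})/h$. We keep the same letters for the rescaled objects.
As in \cite{JL}, we use a volume coordinate. Set
\[
x=(\rho/L)^d,\qquad \nu=h^2/L^2,\qquad
z=\rho/h=\nu^{-1/2}x^{1/d},\qquad D=d^2x^{2-2/d}.
\]
The equations become
\begin{align}
\mathrm du&=[\nu(Du_x)_x+(wu)_x]\dd t+2u^{3/2}\dd W_t,
\qquad w(t,x)=k\int_0^x(u-f),\label{eq:ur}\\
\partial_t(y+W)&=\nu(Dy_x)_x-\frac{3\nu Dy_x^2}y+wy_x+\frac cy+\frac k2fy .
\label{eq:yr}
\end{align}
In case (N), $f_x=-L^2w/(kD)$, and in case (JL), $f_x=0$.

\begin{lemma}\label{lem:sink}
Let $\mu,h\in(0,1)$. In the rescaled variables, let $\zeta_*\le\zeta$
be a stopping time before which the original mass is at most
$\mu/C_0$. Put $F=0$ in case {\rm(N)} with $d\le4$, and
$F(t)=\|f(t)\|_\infty$ otherwise. Then, before $\zeta_*$,
\begin{equation}\label{eq:sink}
0\le f\le F(t)+\mu z^{-2},\qquad\text{and}\qquad
\E\Bigl[\int_0^{2\wedge\zeta_*}F\dd t\Bigm|\mathcal F_{t_0}\Bigr]\le Ch^{4/d}.
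\end{equation}
\end{lemma}
\begin{proof}
In case (JL), $F\le Ch^2$. In case (N) with $d\le4$, use
\eqref{eq:v}. It remains to consider (N) with $d\ge5$, where
$k<2+4/d$ and so $c>0$. Let $Z$ be the Bessel process of dimension
$4-k>1$ given by $\mathrm dZ=cZ^{-1}\dd t-\mathrm dW_t$, $Z_0=0$
\cite[Chapter~XI]{RY}. By \eqref{eq:y}, $\min y+W$ is locally
Lipschitz with derivative at least $c/\min y$. Thus $Z-\min y$ is
nonincreasing wherever it is positive, and $\min y\ge Z$.
Now \eqref{eq:v} gives $F\le Ch^{4/d}Z^{-(2-4/d)}$. Since
$2-4/d<4-k$, we have $\E Z_t^{-(2-4/d)}=Ct^{-1+2/d}$, which is
integrable at zero.
\end{proof}

\section{Fast trajectories of the Bessel flow}\label{sec:bessel}
For a \emph{label} $a>0$, define, until $Y$ reaches zero,
\[
Y(t,a)=a+\int_0^t\frac c{Y(s,a)}\dd s-W_t,\qquad
I(t,a)=\int_0^t\frac{\mathrm ds}{Y(s,a)^2}.
\]
We call $Y(\cdot,a)$ a \emph{characteristic} and $I$ its
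\emph{clock}. Differentiation gives
\begin{equation}\label{eq:flow}
\partial_aY=e^{-cI},\qquad
\partial_aI=-2\int_0^tY^{-3}e^{-cI}\dd s\le0 .
\end{equation}
Each characteristic is a Bessel process of dimension $4-k<2$. In the
time scale $I$, its logarithm is a Brownian motion with negative
drift. Almost surely, it reaches zero in finite time and its clock
diverges at that time.

\begin{lemma}\label{lem:fast}
Let $b=\sqrt{k/2-1}$ and $1<\beta<(1+b)^2$. For $t\in[3/2,2]$ and
$\eps>0$, let $\mathcal B(t,\eps)$ be the event that
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $Y(\cdot,5/4)$ reaches zero before time $t$;
\item there is a compact interval $J\subset[5/4,7/4]$ of labels whose
characteristics are positive on $[0,t]$, such that
$Y(t,J)=[3\eps/4,5\eps/2]$ and $I(t,a)\le\beta^{-1}\log(1/\eps)$ for
$a\in J$.
\end{enumerate}
Then $\eps^{-2}\Prob(\mathcal B(t,\eps))\to\infty$ as $\eps\to0$,
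uniformly in $t$.
\end{lemma}
\begin{proof}
\emph{Step 1: the final time interval.}
Let $\varsigma\in(0,1/4)$ and $t'=t-\varsigma^2\eps^2$. Consider
characteristics started at time $t'$. The one started from
$\varsigma\eps$ reaches zero before $t$ with a positive probability
independent of $\varsigma$ and $\eps$. Those started from $\eps/2$ and
$3\eps$ move by at most $\eps/4$ on $[t',t]$ with a probability that is
independent of $\eps$ and tends to one as $\varsigma\to0$.
Fix $\varsigma$ so that the intersection $\mathcal B_2$ of these
events has positive probability. It is independent of
$\mathcal F_{t'}$.

\emph{Step 2: a backward characteristic.}
Solve the characteristic equation backward from the value
$\varsigma\eps$ at time $t'$, and let $\widehat Y(s)$ be the value at
time $t'-s$. With the Brownian motion $\widehat W_s=W_{t'}-W_{t'-s}$,
extended independently beyond $s=t'$,
\[
\mathrm d\widehat Y=-c\,\widehat Y^{-1}\dd s+\mathrm d\widehat W_s .
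\]
In the time scale of its clock, $\log\widehat Y$ is a Brownian motion
with drift $-c-\frac12=b^2-1$. Choose
$\max\{\beta,(1-b)^2\}<\beta_1<(1+b)^2$, and let $\mathbb Q$ be the
law under which this drift is $\beta_1$. Put
$\lambda=\beta_1+1-b^2$ and $\Lambda=\log(3/(2\varsigma\eps))$.
Let $\widehat\tau$ be the hitting time of $3/2$ and $\widehat I$ the
clock at that time. By Girsanov's theorem, on paths stopped at
$\widehat\tau<\infty$,
\[
\frac{\mathrm d\Prob}{\mathrm d\mathbb Q}
=\exp\Bigl(-\lambda(\Lambda-\beta_1\widehat I)-\tfrac12\lambda^2\widehat I\Bigr).
\]
Under $\mathbb Q$, $\widehat I/\Lambda\to1/\beta_1$ in probability.
Also, $\widehat Y$ is then a Bessel process of dimension
$2+2\beta_1>4$, so $\widehat\tau$ has mean at most $9/16$ and
$\mathbb Q(\widehat\tau\le1)\ge7/16$. Hence
\[
\Prob\bigl(\widehat\tau\le1,\ \widehat I\le\beta^{-1}\log(1/\eps)-3\bigr)
\ge\eps^{\lambda^2/(2\beta_1)+o(1)} .
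\]
Here $\lambda^2/(2\beta_1)<2$, because
$\lambda^2-4\beta_1=(\beta_1-(1+b)^2)(\beta_1-(1-b)^2)<0$.
After $\widehat\tau$, the process stays in $[7/5,8/5]$ for two units of
time with a fixed positive probability, and its clock then gains at
most $2$. We have found an event $\mathcal B_1\in\mathcal F_{t'}$,
with $\eps^{-2}\Prob(\mathcal B_1)\to\infty$, on which some label
$a_0\in[7/5,8/5]$ satisfies
\[
Y(t',a_0)=\varsigma\eps,\qquad I(t',a_0)\le\beta^{-1}\log(1/\eps)-1 .
\]

\emph{Step 3: conclusion.}
On $\mathcal B_1\cap\mathcal B_2$, the characteristic with label $a_0$
reaches zero before $t$, and (i) follows by ordering. For $a\ge a_0$,
\eqref{eq:flow} and $c<1/2$ give $\partial_aY(t',a)\ge\sqrt\eps$.
The values $[\eps/2,3\eps]$ at time $t'$ therefore have labels in
$[a_0,a_0+3\sqrt\eps\,]$. On $[t',t]$ these characteristics stay above
$\eps/4$, so their clocks gain at most $16\varsigma^2\le1$. At time $t$
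they cover $[3\eps/4,11\eps/4]$. This gives (ii) for small $\eps$.
\end{proof}

The exponent \eqref{eq:gamma} satisfies $2\le\gamma_*<4$, and
$\gamma_*<3$ exactly when $2b^2-8b-1<0$. This holds for $k\le32$.
In Sections~\ref{sec:comparison} and~\ref{sec:branching} we assume
\begin{equation}\label{eq:caseA}
d\ge4,\qquad\text{or}\qquad d=3\ \text{ and }\ k\le32 .
\end{equation}
We can then fix $\beta\in(1,(1+b)^2)$ and $\gamma$ such that
\begin{equation}\label{eq:exponents}
2<1+\frac{k-c}\beta<\gamma<d,\qquad\text{and we set}\qquad
\alpha=\min\Bigl\{\frac23\Bigl(1-\frac\gamma d\Bigr),\frac1d\Bigr\},
\qquad\eta=h^\alpha .
\end{equation}

\section{Comparison with the Bessel flow}\label{sec:comparison}
\subsection{Admissible profiles}
The following class depends on parameters $K_1,K_2\ge2$ and
$\mu\in(0,1)$, which will be chosen in Section~\ref{sec:branching}.

\begin{definition}\label{def:admissible}
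A regular profile $u$ is \emph{admissible at scale $h$} if there is
$L$ with $L^d\ge h^\gamma$ such that, after rescaling, the following
hold for some $0<x_1<x_2$.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $y(x_1)=1$, $y(x_2)=2$, and $x_1\le K_2$. On $[x_1,x_2]$, one has
$y_x>0$ and $\max y_x=1$.
\item For $x,x'\in[x_1,x_2]$,
$\ |\log y_x(x)-\log y_x(x')|\le K_1|y(x)-y(x')|+1-\sqrt\eta$.
\item $y\le\frac98+\sqrt\mu\,z^{-1/2}$ for $0<x\le x_1$, and
$y\ge\frac{15}8$ for $x\ge x_2$.
\end{enumerate}
\end{definition}
No upper bound on the density is imposed in the core $\{x<x_1\}$.
Since $x_1$ is the last point where $y=1$, the profile determines
$x_1$, $x_2$, and $L$.

For the rest of this section, $\zeta_*\le\zeta$ is a stopping time
before which, in the original variables,
\begin{equation}\label{eq:standing}
M(t)\le\mu/C_0,\qquad \|u(t)\|_{C^{1/4}(\{\rho\ge h\})}\le h^{-p}.
\end{equation}
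We fix a deterministic $t_0$ and work on the event that $t_0<\zeta_*$
and $u(t_0)$ is admissible at scale $h$. We condition on
$\mathcal F_{t_0}$ and use the rescaled variables. By (A1) and (A2),
\[
e^{-K_1-1}\le y_x(0,\cdot)\le1\ \text{ on }[x_1,x_2],\qquad
1\le x_2-x_1\le e^{K_1+1}.
\]
The original mass of this shell is at least a constant times
$L^dh^{-2}$, so $L^d\le Ch^2$. Consequently, for small $h$,
\begin{equation}\label{eq:small}
\nu\le\eta^3,\qquad L^2\le\eta,\qquad \int u(0,x)\dd x\le h^{-d}.
\end{equation}
For $a\in[1,2]$, let $X(t,a)$ be the trajectory of the actual drift:
\[
\partial_tX=-w(t,X),\qquad X(0,a)\in[x_1,x_2],\qquad y(0,X(0,a))=a .
\]
It is positive, and continuous and increasing in $a$. Let
$T_a^\delta$ be the exit time of $Y(\cdot,a)$ from $(\delta,1/\delta)$.

\begin{proposition}\label{prop:compare}
Fix $K_1,K_2$, $\delta\in(0,1/4)$, and $0<\omega\le\delta^2/33$. There are
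constants $C,\ell>0$ such that, if $\mu$ and $h$ are small enough in
terms of the fixed parameters, the following holds with probability
at least $1-\omega$. We have $\int_0^{2\wedge\zeta_*}F\dd t\le\eta$.
Moreover, for all $a\in[5/4,7/4]$ and $t\le2\wedge T_a^\delta$ with
$t<\zeta_*$, writing $X,Y,I$ for the values at $(t,a)$,
\begin{align}
y(t,x)&\ge Y-\omega&&\text{for }x\ge X-\ell,\label{eq:lower}\\
y(t,x)&\le Y+\omega+2\sqrt\mu\,e^{-t/\omega}z^{-1/2}
 &&\text{for }0<x\le X+\ell.\label{eq:upper}
\end{align}
Finally, $y_x(t,X)>0$, and for some $\tilde x$ with
$|\tilde x-X(0,a)|\le\eta$,
\begin{equation}\label{eq:sharp}
|y(t,X)-Y|+\bigl|\log y_x(t,X)-\log y_x(0,\tilde x)-(k-c)I\bigr|\le C\eta .
\end{equation}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:compare}}
Constants may depend on $K_1,K_2,\delta,\omega$, but not on $\mu$,
$h$, or the profile. By Lemma~\ref{lem:sink},
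$\int_0^{2\wedge\zeta_*}F\dd t<\eta$ with probability tending to one
as $h\to0$. We stop all processes at $2\wedge\zeta_*$ or when
$\int_0^tF$ reaches $\eta$. By \eqref{eq:sink}, $\partial_tX\le
kFX+C\nu X^{1-2/d}$, so $X\le C$ for all labels. For
$0\le x<x'\le C$,
\begin{equation}\label{eq:compress}
w(t,x')-w(t,x)\ge-k\int_x^{x'}f\ge-kF\,(x'-x)-C\nu .
\end{equation}
In particular, for $1\le a<a'\le2$,
\begin{equation}\label{eq:increase}
X(\cdot,a)\ \text{ and }\ X(\cdot,a')-X(\cdot,a)\ \text{ increase by at
most $C\eta$ on any time interval.}
\end{equation}
Fix a smooth nonincreasing function $\varphi$ with $\varphi=1$ on
$(-\infty,0]$ and $\varphi=0$ on $[1,\infty)$. In Steps 1 and 2,
$a\in[9/8,15/8]$ is a fixed label, and we also stop at
$T_a^{\delta/2}$. Local martingales are denoted by $\mathcal M$.

\medskip\noindent\emph{Step 1: the density outside a trajectory.}
The process $U=Y^{-2}$ solves \eqref{eq:scalar} with
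$(\sigma_0,\chi)=(2,k)$. By \eqref{eq:ur},
\[
\mathrm d(u-U)=\bigl[\nu(Du_x)_x+(w(u-U))_x+kU(u-U)-kUf\bigr]\dd t
+2(u^{3/2}-U^{3/2})\dd W_t .
\]
Let $N=4p+d+6$, $\psi=h^{N\varphi((x-X)/\eta)}$, and
$E=\int(u-U)_+\psi\dd x$. Apply It\^o's formula to smooth convex
approximations of the positive part. The It\^o correction vanishes in
the limit, because $u\mapsto u^{3/2}$ is locally Lipschitz. We obtain
\[
\mathrm dE\le\int(u-U)_+
\bigl[\nu(D\psi_x)_x-(w(x)-w(X))\psi_x+kU\psi\bigr]\dd x\dd t
+\mathrm d\mathcal M .
\]
The derivative $\psi_x$ is nonnegative and supported in $[X,X+\eta]$,
and $|\partial_x^j\psi|\le C(|\log h|/\eta)^j\psi$ for $j=1,2$.
By \eqref{eq:small} and \eqref{eq:compress}, the bracket is at most
$C(1+F|\log h|)\psi$, and the time integral of this coefficient is
bounded. By (A1) and (A3), $u\le U$ at time zero for $x\ge X$. Hence
$E(0)\le h^{N-d}$, and the supermartingale maximal inequality gives
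\[
\Prob\bigl(\sup_tE(t)\ge h^{4p+5}/32\bigr)\le Ch .
\]
On $\{x\ge\eta\}$ we have $\rho\ge h$ and $\mathrm d\rho/\mathrm dx\le1/h$.
By \eqref{eq:standing}, the $C^{1/4}$ seminorm of the rescaled $u$ in
the variable $x$ is at most $h^{-p}$ there. If $u-U\ge\eta$ at a point
of $\{x\ge X+\eta\}$, then $u-U\ge h/2$ on an interval of length
$h^{4p+4}/16$ in this set, and $E\ge h^{4p+5}/32$. Thus, with
probability at least $1-Ch$, at all times under consideration,
\begin{equation}\label{eq:outer}
u<Y^{-2}+\eta\qquad\text{for }x\ge X+\eta .
\end{equation}

\medskip\noindent\emph{Step 2: trajectories stay separated.}
The layer $[X,X+\eta]$ is not covered by \eqref{eq:outer}. A large
mass in it could absorb the neighboring trajectories, so we must show
that the noise does not let such a mass persist. Stop also when
\eqref{eq:outer} first fails. Now let
\[
\psi=\varphi\Bigl(\frac{x-X}\eta-1\Bigr),\quad
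E=1+\int u\psi\dd x,\quad n=\int u^{3/2}\psi\dd x,\quad
m=\int_X^{X+\eta}u\dd x .
\]
On the support of $\psi_x$, we have $u\le C$ and
$w(x)-w(X)\le km+C\eta$. Hence
$\mathrm dE\le C(1+m)\dd t+2n\dd W_t$. Since $1+m\le E$,
\[
\mathrm d\log E\le(C-2n^2/E^2)\dd t+\mathrm d\mathcal M .
\]
Here $\log E\ge0$ and $\log E(0)\le C|\log h|$. It follows that
$\E\int n^2E^{-2}\dd t\le C|\log h|$, so
$\int n^2E^{-2}\dd t\le\eta^{-1/2}$ with probability tending to one.
Next, $k\int_0^Xu=-\partial_tX+k\int_0^Xf$ has bounded time integral.
Therefore $\int E\dd t\le C+\int m\dd t$. H\"older's inequality gives
$m^3\le\eta n^2$ and
\[
\int m\dd t\le\Bigl(\int\frac{m^3}{E^2}\dd t\Bigr)^{1/3}
\Bigl(\int E\dd t\Bigr)^{2/3}
\le\eta^{1/6}\Bigl(C+\int m\dd t\Bigr)^{2/3}.
\]
Thus $\int m\dd t\le C\eta^{1/6}$. For $a<a'\le2$, the distance
$q=X(\cdot,a')-X(\cdot,a)$ satisfies $q(0)\ge a'-a$ and
$\dot q\ge-km-Cq$. We conclude that
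\begin{equation}\label{eq:separate}
X(t,a')-X(t,a)\ge C^{-1}(a'-a)-C\eta^{1/6}.
\end{equation}

By \eqref{eq:flow}, there is $\ell_0\in(0,1/32)$ such that
\begin{equation}\label{eq:nearby}
|Y(t,a')-Y(t,a)|\le\omega/2\qquad
\text{if }|a'-a|\le2\ell_0,\quad t\le2\wedge T_a^\delta .
\end{equation}
Apply Steps 1 and 2 to the finitely many multiples of $\ell_0$ in
$[9/8,15/8]$. For small $h$, all the exceptional events together have
probability at most $\omega$. The rest of the proof is pathwise.

Let $a\in[5/4,7/4]$ and $t\le T_a^\delta$. Choose consecutive
multiples $a_1<a_2\le a\le a_3<a_4$ of $\ell_0$. By
\eqref{eq:separate}, for a constant $\ell\in(0,1/4)$,
\begin{equation}\label{eq:gaps}
X(t,a_1)+2\ell\le X(t,a)\le X(t,a_4)-2\ell .
\end{equation}
Estimate \eqref{eq:outer} for the label $a_1$, together with
\eqref{eq:nearby}, proves \eqref{eq:lower}.

\medskip\noindent\emph{Step 3: the density inside a trajectory.}
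In this step $X$ and $Y$ have label $a_4$, so $X\ge2\ell$. Put
$\xi=X-x$ and $\mathcal E(t)=\exp(C_1\int_0^t(1+F)\dd s)$. On $0<x<X$,
consider $\bar y=Y+P$, where $P=P_0+P_1+P_2$ and
\[
P_0=\mathcal E\sqrt\mu\,e^{-\lambda t}z^{-1/2},\qquad
P_1=\frac{\mathcal E\eta}\xi,\qquad
P_2=C_2\,\mathcal E\int_0^t(F+\eta+\sqrt\mu)\dd s .
\]
We choose $C_1\ge1$, then $\lambda=C_1+1/\omega$, then $C_2$, and
finally $\mu$ and $h$ small. In this step $C$ does not depend on $C_1$
or $C_2$. We have
\begin{equation}\label{eq:barrier1}
P_t-wP_x=C_1(1+F)P-\lambda P_0+C_2\mathcal E(F+\eta+\sqrt\mu)
+\frac{w}{2dx}P_0+\frac{w(X)-w(x)}\xi P_1 .
\end{equation}
By \eqref{eq:sink}, the averages of $f$ over $[0,x]$ and $[x,X]$ are at
most $C(F+\mu z^{-2})$. The last two terms in \eqref{eq:barrier1} are
therefore at least $-C(F+\mu z^{-2})P$.

For the diffusion terms, first note that
$\nu(D\partial_xP_0)_x=-\frac12(d-\frac52)z^{-2}P_0\le-\frac14z^{-2}P_0$.
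Next, $\nu(D\partial_xP_1)_x=\nu(2D\xi^{-2}+D_x\xi^{-1})P_1$. Where
$P_1\le30/\delta$, this is at most $C\nu\eta^{-2}\le C\eta$.
Where $P_1\ge1$, we have $\xi\to0$, $x\ge\ell$, and $z\to\infty$
uniformly as $h\to0$. So where $P_1\ge30/\delta$, we have
$\bar y\le1.1P_1$ and $P_x\ge0.95P_1/\xi$, whence
$3DP_x^2/\bar y\ge2.4D\xi^{-2}P_1\ge(D\partial_xP_1)_x$. Altogether,
\begin{multline}\label{eq:barrier2}
\nu(DP_x)_x-\frac{3\nu DP_x^2}{\bar y}+\frac c{\bar y}-\frac cY+\frac k2f\bar y\\
\le-\tfrac14z^{-2}P_0+C\eta+CP+C(F+\mu z^{-2})(1+P).
\end{multline}
Since $P_2\le1$, and $z\ge1$ where $P_1\ge1$, we have
$\mu z^{-2}(1+P)\le\mu z^{-2}(3+P_0)+P$. Take $C_1$ larger than the
total coefficient of $(1+F)P$ in these error terms. For small $\mu$,
\[
\lambda P_0+C\mu z^{-2}(3+P_0)\le\tfrac14z^{-2}P_0+C'\sqrt\mu ,
\]
with $C'$ independent of $C_2$. Indeed, for $z^2\le1/(16\lambda)$ this
follows from $P_0\ge\sqrt\mu\,e^{-2\lambda}$, and for larger $z$ the
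left side is $O(\sqrt\mu)$. For large $C_2$, the right side of
\eqref{eq:barrier1} thus strictly exceeds the left side of
\eqref{eq:barrier2}. In other words, $\bar y$ is a strict
supersolution of \eqref{eq:yr}.

At time zero, $y<\bar y$ by (A1) and (A3). Also, $\bar y\to\infty$ at
both ends of $(0,X)$. A first contact point would be interior, which
is impossible, so $y\le\bar y$. Finally,
$P_0\le2\sqrt\mu\,e^{-t/\omega}z^{-1/2}$, and $P_1+P_2\le\omega/2$ for
$\xi\ge\ell$. With \eqref{eq:nearby} and \eqref{eq:gaps}, this proves
\eqref{eq:upper}.

\medskip\noindent\emph{Step 4: a gradient bound.}
From now on $X,Y,I$ have label $a$, and we set
\[
\xi=x-X,\qquad\theta=y-Y,\qquad g=y_x,\qquad
\mathcal P=\partial_t-\nu D\partial_x^2-w\partial_x .
\]
On $|\xi|\le\ell$ we have $\ell\le x\le C$. There $P_0\to0$ uniformly as
$h\to0$, so the preceding steps give $|\theta|\le\omega$. In particular,
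$y\ge\delta/2$. With $\Lambda=4k/\delta^2$ and
$H=F+\nu+L^2(1+|\partial_tX|)$, it follows that on this window
\begin{equation}\label{eq:H}
\xi\,(w(x)-w(X))\le\Lambda\xi^2,\qquad f+|f_x|\le CH,\qquad
\int H\dd t\le C\eta .
\end{equation}
The last bound uses \eqref{eq:small} and $\int|\partial_tX|\dd t\le C$,
which holds because $X\ge0$ and $\partial_tX\le C(F+\nu)$.
Equation \eqref{eq:yr} gives
\begin{align}
\mathcal P\theta={}&\nu D_xg-\frac{3\nu Dg^2}y-\frac c{yY}\theta+\frac k2fy,
\label{eq:theta}\\
\mathcal Pg={}&\nu\Bigl(2D_x-\frac{6Dg}y\Bigr)g_x
+\nu\Bigl(D_{xx}-\frac{3D_xg}y+\frac{3Dg^2}{y^2}\Bigr)g
+\Bigl(\frac{k-c}{y^2}-\frac k2f\Bigr)g+\frac k2f_xy .\label{eq:g}
\end{align}

We use Bernstein's method. Let $\lambda=33/\delta^2$, so that
$\lambda|\theta|\le1$, and let $\psi=\ell^2e^{-2\Lambda t}-\xi^2$.
By \eqref{eq:H}, $\psi_t-w\psi_x\le0$, so
$\mathcal P\log\psi\le C\nu\psi^{-2}$ where $\psi>0$. On this set,
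consider
\[
\Phi=\log|g|+\log\psi+\tfrac12\lambda\theta^2 .
\]
At a spatial maximum of $\Phi$ we have
$g_x/g=-\psi_x/\psi-\lambda\theta g$, so $|g_x/g|\le|g|+C/\psi$.
Suppose that $|g|\ge1$ there. Using
$\mathcal P\log|g|=\mathcal Pg/g+\nu D(g_x/g)^2$ and
$\mathcal P(\theta^2/2)=\theta\mathcal P\theta-\nu Dg^2$, we obtain
\[
\Phi_t\le\mathcal P\Phi\le\nu Dg^2\Bigl(2+\frac9y+\frac3{y^2}-\lambda\Bigr)
+C\nu\Bigl(\frac{|g|}\psi+\frac1{\psi^2}\Bigr)+C(1+H).
\]
The first parenthesis is at most $-1$, and $D\ge C^{-1}$. Hence
$\Phi_t\le C(1+H)$ at the maximum whenever $\max\Phi$ exceeds a
constant. Initially the window lies in $[x_1,x_2]$, where $|g|\le1$.
Therefore $\Phi\le C$, and
\begin{equation}\label{eq:gbound}
|g|\le C\qquad\text{for }|\xi|\le\ell':=\tfrac12\ell e^{-2\Lambda}.
\end{equation}

\medskip\noindent\emph{Step 5: the sharp estimates.}
On $|\xi|\le\ell'$, consider the barrier
\[
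\Pi=C_4e^{C_3t}\Bigl(\frac{\xi^2}{\eta^2}+\eta+\int_0^tH\dd s\Bigr).
\]
By \eqref{eq:H}, $\mathcal P\xi^2\ge-C\nu-2\Lambda\xi^2$, and
$\nu/\eta^2\le\eta$. So, for any given $C'$, large $C_3$ and $C_4$ give
\[
\mathcal P\Pi\ge C'\bigl(\Pi+\nu|\Pi_x|+H\bigr).
\]
On the lateral boundary, $\Pi\to\infty$ as $h\to0$. By
\eqref{eq:theta} and \eqref{eq:gbound},
$|\mathcal P\theta|\le C(|\theta|+H)$. Initially
$|\theta|\le|\xi|\le\eta+\xi^2/\eta^2$. The maximum principle gives
$|\theta|\le\Pi$.

Let $g^+$ and $g^-$ be the maximum and minimum of $g(0,\cdot)$ on
$|\xi|\le\eta$, and put $G^\pm=\pm(g-g^\pm e^{(k-c)I})$. By
\eqref{eq:g} and \eqref{eq:gbound},
\[
|\mathcal PG^\pm|\le C\bigl(|G^\pm|+\nu|G^\pm_x|+|\theta|+H\bigr),
\]
and initially $G^\pm\le\xi^2/\eta^2$. Enlarging $C_3$ and $C_4$, we get
$G^\pm\le\Pi$ in the same way. At $\xi=0$ we have $\Pi\le C\eta$. Since
$g^-\ge e^{-K_1-1}$ and $0\le I\le C$, the intermediate value theorem
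now gives \eqref{eq:sharp}. \qed

\section{Branching across scales}\label{sec:branching}
\subsection{From one scale to the next}
\begin{proposition}\label{prop:step}
There are $K_1,K_2,\mu$, and $\eps\in(0,1/16)$ with
$N_0=1/(4\eps^2)$ an integer, such that the following holds for all
small $h$. Let $\zeta_*$ satisfy \eqref{eq:standing}, and put
$t_i=t_0+h^2(\frac32+2i\eps^2)$. On the event that $t_0<\zeta_*$ and
$u(t_0)$ is admissible at scale $h$, for $0\le i<N_0$,
\[
\Prob\bigl(\zeta_*\le t_i,\text{ or }u(t_i)\text{ is admissible at scale }\eps h
\bigm|\mathcal F_{t_0}\bigr)\ge8\eps^2 .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: choice of constants.}
We use the rescaled variables, in which $t=\frac32+2i\eps^2$. By
Lemma~\ref{lem:fast} and \eqref{eq:exponents}, we can fix $\eps$ so that
\[
\Prob(\mathcal B(t,\eps))\ge11\eps^2,\qquad
\tfrac12\eps^{1+(k-c)/\beta}\ge\eps^\gamma .
\]
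There are finitely many values of $t$. Choose $\delta_1\in(0,1/4)$ so
that, after removing from $\mathcal B(t,\eps)$ an event of probability
at most $\eps^2$, we have $t\le T_a^{\delta_1}$ for all $a\in J$. By
\eqref{eq:flow}, there is a deterministic $K_1\ge2$ such that then
\begin{equation}\label{eq:distortion}
(k-c)|\partial_aI(t,a)|\le K_1,\qquad
\partial_aY(t,a)\ge\sqrt\eps\ge2\eps\qquad(a\in J).
\end{equation}
Set $K_2=(2+e^{K_1+1})\eps^{-\gamma}$. By property (i) of
$\mathcal B(t,\eps)$, the clock $I(\cdot,5/4)$ reaches $2\log(4K_2)$ at
a time $t_*<t$. Choose $\delta\le\delta_1$ so that, after removing
another event of probability at most $\eps^2$, we have
$t_*\le T_{5/4}^\delta$. Finally, let
$\omega=\min\{\eps^2,\delta^2/33\}$, and take $\mu$ and $h$ as in
Proposition~\ref{prop:compare}.

All these properties and the conclusions of
Proposition~\ref{prop:compare} hold together with probability at least
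$8\eps^2$. Assume that they hold and that $t<\zeta_*$. We show that
$u(t)$ is admissible at scale $\eps h$.

\emph{Step 2: the old core is compressed.}
Let $X,Y$ have label $5/4$, so $X(0)\le2K_2$. Before $t_*$, while
$X\ge1$, estimate \eqref{eq:upper} gives $y\le\sqrt2\,Y$ on $[1/2,X]$.
Hence
\[
\frac{\mathrm d}{\mathrm ds}\log X\le-\frac k{4Y^2}+C(F+\nu).
\]
If $X\ge1$ on all of $[0,t_*]$, this gives
$\log X(t_*)\le\log(2K_2)-\log(4K_2)+C\eta<0$, a contradiction. So
$X<1$ at some time before $t$. By \eqref{eq:increase},
\begin{equation}\label{eq:core}
X(t,a)\le2+e^{K_1+1}\qquad(a\in J).
\end{equation}

\emph{Step 3: the new shell.}
By \eqref{eq:sharp}, $y(t,\cdot)$ has positive derivative on the
interval $X(t,J)$, and maps a subinterval $[x_1',x_2']$ onto
$[\eps,2\eps]$. Put $\varkappa=\eps/\max_{[x_1',x_2']}y_x(t,\cdot)$.
Then \eqref{eq:sharp} and the bound on the clock give
\[
\varkappa\ge\tfrac12\eps^{1+(k-c)/\beta}\ge\eps^\gamma .
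\]
Take the new scales $h'=\eps h$ and $(L')^d=\varkappa L^d\ge(h')^\gamma$.
The new variables are $y/\eps$, $x/\varkappa$, and $z/\eps$.
Condition (A1) follows from \eqref{eq:core} and the choice of $K_2$.
For (A3), apply \eqref{eq:upper} and \eqref{eq:lower} with the labels
of $x_1'$ and $x_2'$, respectively, and use $\omega+C\eta\le\eps/8$ and
$2e^{-1/\omega}\le\eps^{3/2}$.

For (A2), let $x=X(t,a)$ and $x'=X(t,a')$ lie in $[x_1',x_2']$.
Combining \eqref{eq:sharp}, condition (A2) at time zero, and
\eqref{eq:distortion}, we find
\begin{align*}
|\log y_x(t,x)-\log y_x(t,x')|
&\le2K_1|a-a'|+1-\sqrt\eta+C\eta\\
&\le K_1\eps^{-1}|y(t,x)-y(t,x')|+1-\sqrt\eta+C\eta .
\end{align*}
For small $h$, we have $\sqrt\eta-C\eta\ge(\eps h)^{\alpha/2}$. This is
(A2) at scale $\eps h$.
\end{proof}

\subsection{Survival through all scales}
For $\kappa>0$, define, in the original variables,
\[
\mathcal A_\kappa=\Bigl\{\zeta\le\kappa,\ \sup_{t<\zeta}M(t)\le\kappa\Bigr\}.
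\]
\begin{proposition}\label{prop:positive}
Under the hypotheses of Theorem~\ref{thm:main}, for every $\kappa>0$
there is a radially nonincreasing regular function $u_*$ with the
following property. If $u_0$ is regular, sufficiently close to $u_*$ in
$C^1(\overline\D)$, and, in case {\rm(JL)}, radially nonincreasing,
then $\Prob(\mathcal A_\kappa)>0$.
\end{proposition}
\begin{proof}[Proof under assumption \eqref{eq:caseA}]
Take the constants of Proposition~\ref{prop:step}. Let $h_0$ be small,
$h_n=\eps^nh_0$, and $L^d=2h_0^\gamma$. Choose a smooth function
$\mathsf y\ge1/2$ with $0\le\mathsf y'\le1$, such that $\mathsf y(x)=x$
for $3/4\le x\le(R/2L)^d$ and $\mathsf y$ is constant near $0$ and near
$(R/L)^d$. Set $u_*=h_0^{-2}\,\mathsf y((\rho/L)^d)^{-2}$. Every regular
$u_0$ close enough to $u_*$ in $C^1$ is admissible at scale $h_0$ and
satisfies
\[
\|u_0\|_{C^1}\le h_0^{-4},\qquad M(0)\le Ch_0^{\gamma-2}.
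\]
Let $\zeta_*$ be the minimum of $1$, $\zeta$, and the infimum of the
times at which \eqref{eq:standing} fails for some $h=h_n$. Define
\begin{align*}
\mathcal G_n(t)&=\{t<\zeta_*,\ u(t)\text{ is admissible at scale }h_n\},\\
\mathcal S_n(t)&=\{\zeta_*\le t\}\cup
\bigl\{\|u(s)\|_\infty\ge h_n^{-2}\text{ for some }s\le t,\ s<\zeta_*\bigr\}.
\end{align*}
The events $\mathcal S_n(t)\in\mathcal F_t$ increase with $t$. We claim
that, for all $j,n\ge0$ and $t_0\ge0$,
\begin{equation}\label{eq:claim}
\Prob\bigl(\mathcal S_{n+j}(t_0+2h_n^2)\bigm|\mathcal F_{t_0}\bigr)\ge1/N_0
\qquad\text{on }\mathcal G_n(t_0).
\end{equation}
For $j=0$ the probability equals one, by (A1). Assume the claim for
$j-1$. Write $\mathcal S=\mathcal S_{n+j}$, let $Q$ be the probability
in \eqref{eq:claim}, and take the times $t_i'=t_0+h_n^2(\frac32+2i\eps^2)$
of Proposition~\ref{prop:step}. They satisfy
$t'_{i+1}=t'_i+2h_{n+1}^2$ and $t'_{N_0}=t_0+2h_n^2$. On
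$\mathcal G_n(t_0)$, the induction hypothesis at time $t_i'$ and then
Proposition~\ref{prop:step} give
\begin{align*}
Q&\ge\sum_{i<N_0}\Prob\bigl(\mathcal S(t'_{i+1})\setminus\mathcal S(t'_i)
 \bigm|\mathcal F_{t_0}\bigr)\\
&\ge\frac1{N_0}\sum_{i<N_0}
 \Prob\bigl(\mathcal G_{n+1}(t'_i)\setminus\mathcal S(t'_i)\bigm|\mathcal F_{t_0}\bigr)
\ge8\eps^2-Q .
\end{align*}
Thus $Q\ge4\eps^2=1/N_0$, which proves \eqref{eq:claim}.

Take $n=0$, $t_0=0$, and let $j\to\infty$. Since $u$ is bounded on
compact subintervals of $[0,\zeta)$, we obtain
$\Prob(\zeta_*\le2h_0^2)\ge1/N_0$. Suppose that
$2h_0^2<\min\{1,\kappa\}$. By \eqref{eq:mass} and
Lemma~\ref{lem:holder},
\[
\Prob(\mathcal A_\kappa)\ge\frac1{N_0}
-\frac{Ch_0^{\gamma-2}}{\min\{\kappa,\mu/C_0\}}-C\sum_{n\ge0}h_n .
\]
This is positive for small $h_0$, because $\gamma>2$.
\end{proof}

\section{Weak noise in dimension three}\label{sec:weak}
The only case not covered by \eqref{eq:caseA} is (JL) with $d=3$ and
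$k>32$. Since $\gamma_*\to4$ as $k\to\infty$, a different argument is
needed. We apply Khasminskii's test to a scale-invariant functional of
the mass distribution.

\begin{proof}[Proof of Proposition~\ref{prop:positive} in the remaining case]
Use the coordinate $x=\rho^3$, so that $h=L=\nu=1$ and $D=9x^{4/3}$.
Extend $u$ by zero to $x>R^3$, and put
\[
m=\int_0^xu,\qquad n=\int_0^xu^{3/2},\qquad\bar u=m/x,\qquad A=x^{-1/3}m .
\]
Monotonicity (Lemma~\ref{lem:y}) and Jensen's inequality give
\begin{equation}\label{eq:mono}
u\le\bar u=Ax^{-2/3},\qquad n^2\ge A^3,\qquad
2^{-1/3}\le A(x')/A(x)\le2^{2/3}\quad(x\le x'\le2x).
\end{equation}
Integration of \eqref{eq:ur} yields
$\mathrm dm=[Du_x+k(m-fx)u]\dd t+2n\dd W_t$. Define
\[
G(0)=0,\qquad G'(A)=\tfrac32A^{1/2}(1-9/A)_+^2,\qquad
\Xi(t)=\int_0^\infty G(A(t,x))\frac{\mathrm dx}x .
\]
Then $G$ is convex, $G'\le2AG''$, $G\le A^{3/2}$, and
$G\sim A^{3/2}$ at infinity. We stop when $m(t,R^3)$ reaches $R$.
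Until then, $A\ge9$ implies $x\le(R/9)^3$ and $fx\le m/100$. In
particular, no boundary terms arise below.

\emph{Step 1: the drift.}
It\^o's formula gives $\mathrm d\Xi=\mathcal D\dd t+\mathcal N\dd W_t$, where
$\mathcal N=2\int G'nx^{-4/3}\dd x$ and
\[
\mathcal D=9\int G'u_x\dd x+k\int G'x^{-4/3}(m-fx)u\dd x
+2\int G''n^2x^{-5/3}\dd x .
\]
Since $A_x\le ux^{-1/3}$, integration by parts and \eqref{eq:mono} bound
the first term below by $-9\int G''A^2x^{-5/3}\ge-\int G''n^2x^{-5/3}$.
In the second term, use $m-fx\ge0.99m$, write $u=(Ax^{1/3})_x$, and
integrate by parts. This gives $\mathcal D\ge\mathcal D_1+\mathcal D_2$,
where
\begin{gather*}
\mathcal D_1=0.99k\int\Theta(A)x^{-5/3}\dd x,\qquad
\mathcal D_2=\int G''(A)n^2x^{-5/3}\dd x,\\
\Theta(A)=\frac13A^2G'(A)+\frac23\int_0^AsG'(s)\dd s .
\end{gather*}
We have $\Theta\sim\frac9{10}A^{5/2}$ at infinity and
$\Theta\ge\frac13G^{5/3}$. By H\"older's inequality,
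$\mathcal D_1\ge C^{-1}\Xi^{5/3}$.

\emph{Step 2: the noise.}
Let $x_*=\inf\{x:A\ge18\}$, and split
$\mathcal N=\mathcal N_1+\mathcal N_2+\mathcal N_3$ as
\[
2\int_0^{x_*}G'nx^{-4/3}\dd x+2n(x_*)\int_{x_*}^\infty G'x^{-4/3}\dd x
+2\int_{x_*}^\infty G'\,(n-n(x_*))\,x^{-4/3}\dd x .
\]
The last two terms are absent if $x_*=\infty$. For $x<x'<x_*$,
\eqref{eq:mono} gives $n(x')\le n(x)+C\log(x'/x)$. Also, $n\ge27$ where
$G'\ne0$. Writing $\mathcal N_1^2$ as a double integral over $x<x'$ and
integrating in $x'$, we obtain
\[
\mathcal N_1^2\le C\int_0^{x_*}G'n^2x^{-5/3}\dd x\le C\mathcal D_2 .
\]
Suppose that $x_*<\infty$. On $[x_*,2x_*]$ we have $14\le A\le29$, so
$(1+n(x_*))x_*^{-1/3}\le C\mathcal D_2^{1/2}$. The last property in
\eqref{eq:mono} also gives $\max A\le C\Xi^{2/3}$. Hence
$\mathcal N_2\le C\Xi^{1/3}\mathcal D_2^{1/2}$.

For $\mathcal N_3$, all integrals are over $(x_*,\infty)$. Integration by
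parts gives $\int u^2\le\int u\bar u\le\frac12\int\bar u^2$.
By H\"older's inequality and Hardy's inequality in $L^{4/3}$, whose
constant is $4$,
\[
\mathcal N_3\le3\int\bar u^{1/2}\,\frac{n-n(x_*)}x
\le12\Bigl(\int\bar u^2\Bigr)^{1/4}\Bigl(\int u^2\Bigr)^{3/4}
\le12\cdot2^{-3/4}\int A^2x^{-4/3}.
\]
For $A$ above a constant, $A^4\le1.12\,G\Theta$. The remaining values of
$A$ contribute at most $Cx_*^{-1/3}$ to the last integral. Since
$144\cdot2^{-3/2}\cdot1.12/(0.99k)\le1.8$ for $k\ge32$, the
Cauchy--Schwarz inequality gives
$\mathcal N_3\le(1.8\,\Xi\mathcal D_1)^{1/2}+C\mathcal D_2^{1/2}$.
Consequently, there is $\Xi_0\ge1$ such that
\[
\mathcal N^2\le\bigl(1.8\,\Xi+C(1+\Xi^{2/3})\bigr)(\mathcal D_1+\mathcal D_2)
\le1.9\,\Xi\,\mathcal D\qquad\text{whenever }\Xi\ge\Xi_0 .
\]

\emph{Step 3: explosion.}
Let $s=1/40$, so that $0.95(1+s)<1$. While $\Xi\ge\Xi_0$, the drift of
$\Xi^{-s}$ is
\[
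-s\,\Xi^{-s-1}\Bigl(\mathcal D-\frac{1+s}2\frac{\mathcal N^2}\Xi\Bigr)
\le-C^{-1}\Xi^{2/3-s}\le-C^{-1}.
\]
Let $\vartheta$ be the minimum of $\zeta$ and the first time at which
$\Xi=\Xi_0$ or $m(t,R^3)=R$. If $\Xi(0)>\Xi_0$, optional stopping gives
$\E\vartheta\le C\,\Xi(0)^{-s}$. It also shows that the probability of
stopping at $\Xi=\Xi_0$ is at most $(\Xi_0/\Xi(0))^s$. With
\eqref{eq:mass},
\[
\Prob(\mathcal A_\kappa)\ge1-C_\kappa\bigl(\Xi(0)^{-s}+M(0)\bigr).
\]
Choose $u_*$ regular, nonincreasing, of small mass, and so concentrated
that $\max A$, and hence $\Xi(0)$, is large. The right side is then
positive for all nearby data.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Prob_{u_0}$ to indicate the initial datum, and let $u_*$ be
given by Proposition~\ref{prop:positive}.

(i) Start from $u_*$, and let
$\zeta_n=n\wedge\inf\{t:\|u(t)\|_\infty\ge n\}$. The event
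$\mathcal A_\kappa$ belongs to the $\sigma$-algebra generated by the
$\mathcal F_{\zeta_n}$. By L\'evy's zero--one law,
$\Prob(\mathcal A_\kappa\mid\mathcal F_{\zeta_n})\to1$ almost surely on
$\mathcal A_\kappa$, an event of positive probability. The strong Markov
property, which follows from pathwise uniqueness, gives
\[
\Prob(\mathcal A_\kappa\mid\mathcal F_{\zeta_n})
\le\Prob_{u(\zeta_n)}(\mathcal A_\kappa).
\]
Hence some realization $u_0$ of some $u(\zeta_n)$ is regular and
satisfies $\Prob_{u_0}(\mathcal A_\kappa)\ge1-\kappa$. By the definition
of $\mathcal A_\kappa$, its mass is at most $\kappa$.

(ii) Let $y_*=u_*^{-1/2}$, $N=\kappa^{-1/2}$, and $u_0=(y_*+N)^{-2}$.
This datum is regular, nonincreasing, and bounded by $\kappa$. For
$t_1>0$, the event
\[
\sup_{t\le t_1}|W_t-Nt/t_1|\le t_1
\]
has positive probability. On it, for small $t_1$, the function
$y_*+N-W_t$ is bounded above and away from zero on $[0,t_1]$, uniformly
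in $t_1$. The contraction argument of Lemma~\ref{lem:y} then shows that
$t_1<\zeta$ and that $y(t_1)+W_{t_1}\to y_*+N$ in $C^1$ as $t_1\to0$,
uniformly on this event. So $u(t_1)$ satisfies the assumptions of
Proposition~\ref{prop:positive} for small $t_1\le\kappa$, and the Markov
property gives $\Prob_{u_0}(\zeta\le2\kappa)>0$.

Since $\kappa$ is arbitrary, both assertions persist when we undo the
normalization of Section~\ref{sec:prelim}.
\end{proof}

\appendix
\section{The H\"older estimate}\label{app:holder}
\begin{proof}[Proof of Lemma~\ref{lem:holder}]
We work before $\tau$, in the original variables. Let $q=8(d+1)$ and
$P=3q/2-1$.

\emph{Step 1: an integral bound.}
Let $0\le\phi\le1$ be a radial cutoff with $\phi=0$ for $\rho\le h/4$,
$\phi=1$ for $\rho\ge h/2$, and $|\nabla\phi|\le C/h$. Put
$V=u^{P/2}\phi^{P+1}$. It\^o's formula, \eqref{eq:gradv}, and Young's
inequality give
\[
\mathrm d\|V\|_2^2\le\Bigl[-\|\nabla V\|_2^2+C\int_\D uV^2
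+Ch^{2-2d}\int_\D(u\phi^2)^P\Bigr]\dd t+\mathrm d\mathcal M .
\]
Since $M\le1$ and $V$ is radial and vanishes for $\rho\le h/4$,
\[
\int_\D(u\phi^2)^{P+1}=\int_\D uV^2\le\|V\|_\infty^2
\le Ch^{1-d}\|V\|_2\|\nabla V\|_2 .
\]
By Young's inequality, the bracket is therefore at most
\[
-2\int_\D(u\phi^2)^{P+1}+Ch^{2-2d}\int_\D(u\phi^2)^P
\le-\int_\D(u\phi^2)^{P+1}+Ch^{(2-2d)(P+1)} .
\]
Localization and the bound on $u_0$ yield, for a constant $p_1$,
\begin{equation}\label{eq:integral}
\E\int_0^\tau\int_{\{\rho\ge h/2\}}u^{3q/2}\le Ch^{-p_1}.
\end{equation}

\emph{Step 2: the mild formula.}
Now let $\phi$ be a cutoff with $\phi=0$ for $\rho\le h/2$ and $\phi=1$
for $\rho\ge h$, again varying on the scale $h$. Then
\[
\mathrm d(\phi u)=[\Delta(\phi u)+\diver\Psi_1+\Psi_2]\dd t
+2\phi u^{3/2}\dd W_t,
\]
where $\Psi_1=-2u\nabla\phi-k\phi u\nabla v$ and
$\Psi_2=u\Delta\phi+ku\nabla v\cdot\nabla\phi$. These functions are
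supported in $\{\rho\ge h/2\}$ and bounded by $Ch^{-d}u$. For $t\le1$,
the Neumann heat semigroup satisfies
\[
\|e^{t\Delta}(\diver\Psi_1+\Psi_2)\|_{C^{1/4}}
\le Ct^{-5/8-d/(2q)}\bigl(\|\Psi_1\|_q+\|\Psi_2\|_q\bigr),
\]
and $5/8+d/(2q)+1/q<1$. For predictable $g$, \cite[Lemma~3.1]{CZ} gives
\[
\E\sup_{t\le1}\Bigl\|\int_0^te^{(t-s)\Delta}g(s)\dd W_s\Bigr\|_{C^{1/4}}^q
\le C\,\E\int_0^1\|g(s)\|_q^q\dd s .
\]
Apply these estimates, with H\"older's inequality in time, to the
integrands cut off at $\tau$. By \eqref{eq:integral},
$\E\sup_{t<\tau}\|\phi u(t)\|_{C^{1/4}}^q\le Ch^{-p_2}$ for a constant
$p_2>0$. Markov's inequality proves the lemma with $p=p_2+1$.
\end{proof}

\end{document}
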